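# Mediator Fusion and the Freeze-in Relic Curve in $U(1)_{B-3L_i}$ Gauged Extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the freeze-in of a Dirac fermion $\chi$ with charge $x$ under a gauged $U(1)_{B-3L_i}$, when the gauge boson $Z'$ is much lighter than $\chi$. For gauge couplings $g\lesssim10^{-6}$ the abundance is set by the fusion $Z'Z'\to\chi\bar\chi$. We solve this process analytically, keeping the momentum and polarization of the mediator, quantum statistics, plasma screening and the leading-order thermal emission rate. The yield factorizes into moments of the mediator spectra with exact coefficients. The relic curve then has five regimes, where the original analysis of the model had one. Two of them, to our knowledge new, are driven by longitudinal $Z'$ bosons from the decay of the symmetry-breaking scalar. For $m_\chi=6$ GeV, the required product $xg^2$ falls from $2.5\times10^{-12}$ to $2.0\times10^{-14}$ once the transverse modes are out of equilibrium. It falls further, to $3.4\times10^{-15}$, at the smallest couplings if the scalar mass is 500 GeV.

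## 1 Introduction

Gauging $B-3L_i$, with $i=e,\mu,\tau$, is one of the few anomaly-free ways to extend the Standard Model (SM) using only right-handed neutrinos. A vector-like fermion charged under this symmetry is a natural dark matter (DM) candidate, and for small couplings it is produced by freeze-in [2]. Barman, Ghosh, Ghoshal and Mukherjee [1] derived the relic contours of this model and compared them with searches for the $Z'$. For DM heavier than the mediator they kept the process $f\bar f\to\chi\bar\chi$. This fixes $xg^2$ at a value that depends on neither $g$ nor $m_{Z'}$.

Small $g$ then requires large $x$, and large $x$ opens a second channel, $Z'Z'\to\chi\bar\chi$. The following is known about it.

- Heeba and Kahlhoefer [3] computed it for a thermalized $B-L$ boson.
- Hambye et al. [4] showed that it can dominate even when the mediator is out of equilibrium, and named this sequential freeze-in. Mohapatra and Okada [5] applied the idea to $B-L$. Both works follow the number density of the mediator.
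- Bélanger et al. [6] solved for the momentum distribution of a scalar mediator, mainly numerically, modelling plasma effects by thermal masses. Further numerical phase-space studies are given in [7, 8].
- Longitudinal modes were included for sterile neutrino DM in [9, 10]. There the DM mass comes from the symmetry breaking, so the longitudinal coupling is enhanced. For vector-like DM it is suppressed.

In this work we solve the vector-mediator problem with both momentum and polarization resolved. There are three results.

1. The fusion yield from dilute mediators has a closed form, Eq. (3.15). For transverse modes we also prove two-sided bounds that hold at every $g$, Eq. (3.14).
2. We evaluate the yield with the full leading-order emission rate of [11]. Applied to $B-L$, this lowers the sequential freeze-in coupling of [5] by a factor of about 6, which is about $10^3$ in abundance.
3. The $m_{Z'}^{-2}$ enhancement in the production of longitudinal modes cancels the $m_{Z'}^2$ suppression in their coupling to $\chi$. These modes therefore dominate at small $g$, and they add two regimes to the sequence found in [4–6].

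We do not treat the branch $m_{Z'}>2m_\chi$ of [1]. All numbers below are direct evaluations of the formulas given in the text.

Section 2 defines the model and our approximations. Section 3 derives the mediator spectra, the yield and the relic curve, and Section 4 concludes. The appendices contain the emission rate and the amplitudes.

## 2 Model Framework

### 2.1 Particle content

We use the fields of [1]. The charge $X=B-3L_i$ is $1/3$ for quarks, $-3$ for leptons of flavour $i$, and zero for the other leptons. A scalar $S$ of charge 3 breaks the symmetry and gives $m_{Z'}=3gv_s$. The interactions we need are

$$
\mathcal L\supset Z'_\mu\Big(g\sum_fX_f\,\bar f\gamma^\mu f+g_\chi\,\bar\chi\gamma^\mu\chi\Big)-m_\chi\bar\chi\chi+|D_\mu S|^2 .
\tag{2.1}
$$

We take $x>0$, chosen so that $\chi$ has no Yukawa coupling, and define

$$
g_\chi=xg,\qquad \kappa=xg^2,\qquad r=m_{Z'}/m_\chi .
\tag{2.2}
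$$

The radial mode $h_2$ of $S$ has mass $m_2$ and a small mixing angle $\theta$ with the Higgs boson. Our benchmark is that of [1]: $m_\chi=6$ GeV, $m_2=500$ GeV and $\sin\theta=10^{-2}$. This mixing keeps $h_2$ in equilibrium. For $m_{Z'}\ll m_2$ its decays to $Z'$ pairs give longitudinal bosons, with width

$$
\Gamma_2=\frac{9g^2m_2^3}{32\pi m_{Z'}^2}.
\tag{2.3}
$$

### 2.2 Thermal history

We make the following assumptions.

- The Universe is radiation dominated from $T\gg m_2$, with $U(1)_{B-3L_i}$ broken. There are initially no $Z'$ or $\chi$ particles, and the right-handed neutrinos are not populated.
- The masses satisfy $m_{Z'}\ll m_\chi\ll m_2$. In each polarization channel we keep the leading term in $r$.
- During DM production the plasma has five light quarks, three light charged leptons, fixed gauge couplings and $g_*=86.25$.
- The DM is too dilute to react back on the mediators or to annihilate.

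The Hubble rate is then $\mathcal H=T^2/M$, with

$$
M=\sqrt{\frac{90}{\pi^2g_*}}\,M_{\rm pl}=7.92\times10^{17}\ {\rm GeV},
$$

and $y=k/T$ is constant for a free particle of momentum $k$. Section 3.3 discusses the accuracy of these assumptions. We write $n_{B,F}=(e^y\mp1)^{-1}$ and

$$
B_j=\int_0^\infty y^jn_B\,dy=\Gamma(j+1)\,\zeta(j+1).
$$

## 3 Dark matter freeze-in

### 3.1 Mediator spectra

By isotropy, the $Z'$ density matrix is diagonal in plasma-frame helicity. It is described by a transverse occupation number $f_T$ and a longitudinal one $f_L$.

#### Transverse modes

Transverse bosons are emitted and absorbed one at a time, so $\dot f_T=\Gamma\,(n_B-f_T)$ at fixed $y$. In a plasma of light particles the rate has the form $\Gamma=g^2T\gamma(y)$. Integrating over time, with the time element $M\,dT/T^3$, gives

$$
f_T=n_B(y)\big(1-e^{-\tau}\big),\qquad \tau=\lambda\,\gamma(y)\,\frac{m_\chi}{T},\qquad \lambda\equiv\frac{g^2M}{m_\chi}.
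\tag{3.1}
$$

The function $\gamma$ is given in Appendix A. It includes $2\to2$ scattering, bremsstrahlung, inelastic annihilation and screening by the photon. We will need its moments $\mu^T_j=\int y^j\,n_B\gamma\,dy$:

$$
\mu^T_2\simeq0.390,\qquad \mu^T_{5/2}\simeq0.326,\qquad \mu^T_3\simeq0.441 .
\tag{3.2}
$$

#### Longitudinal modes

The plasma emits and absorbs longitudinal bosons at a rate suppressed by $m_{Z'}^2/T^2$. Their main source is $h_2$ decay at $T\sim m_2$. By the time DM is produced, $f_L$ is a fixed function of $y$, with moments $\mu^L_j=\int y^jf_L\,dy$.

The efficiency of this source is $\Lambda=\Gamma_2M_2/m_2^2$, where $M_2$ is $M$ evaluated at $T\sim m_2$. Later entropy release rescales $y$ by a factor $\xi$, which lies between $(86.25/106.75)^{1/3}=0.93$ and 1.

For $\Lambda\gg1$, decays and inverse decays thermalize the modes, so

$$
\mu^L_j=\xi^{j+1}B_j .
\tag{3.3}
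$$

For $\Lambda\ll1$, only decays matter:

$$
\dot f_L=\frac{2m_2\Gamma_2}{k^2}\int_{k+m_2^2/4k}^\infty n_B(E/T)\,dE .
$$

Expanding $n_B$ in exponentials makes the time integral Gaussian. The result is the known decay spectrum [13],

$$
f_L=4\sqrt\pi\,\Lambda\,y^{-1/2}\sum_{n\ge1}n^{-5/2}e^{-ny},
$$

before the rescaling. Its moments after the rescaling are

$$
\mu^L_j=4\sqrt\pi\,\Lambda\,\xi^{j+1}\,\Gamma(j+\tfrac12)\,\zeta(j+3).
\tag{3.4}
$$

### 3.2 Freeze-in yield

Consider two mediators with energies $E_i=y_iT$ and invariant mass $s=4E_1E_2z$. For isotropic distributions, $z$ is uniform on $(0,1)$. Let $c=\beta\cos\Theta$, where $\beta$ and $\Theta$ are the DM velocity and production angle in the centre-of-mass frame. The number of pairs produced per unit volume and time is

$$
R=\frac{g_\chi^4\,T^4}{512\pi^5}\int y_1dy_1\,y_2dy_2\int_0^1dz\int_{-\beta}^{\beta}dc\;\mathcal S ,
\tag{3.5}
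$$

$$
\mathcal S=f_Tf_T\,S_{TT}+2f_L(y_1)f_T(y_2)\,S_{LT}+f_Lf_L\,S_{LL}.
$$

Here $g_\chi^4S_{ab}$ is the squared amplitude, summed over DM spins and transverse helicities and averaged over azimuth. The factor $1/2$ for identical particles is included in the prefactor.

The yield of $\chi$ and $\bar\chi$ together is

$$
Y=\frac{45M}{\pi^2g_*}\int\frac{R\,dT}{T^6}.
$$

The key step is to do the temperature integral first, at fixed $y_1,y_2,z,c$. We define $w=1-c^2$ and replace $T$ by $t=4m_\chi^2/(sw)$, so that

$$
\frac{m_\chi}{T}=\sqrt{y_1y_2\,z\,w\,t}.
\tag{3.6}
$$

The condition $|c|<\beta$ becomes $t<1$, and the integration domain becomes a product of intervals. We obtain

$$
Y_{\rm fus}=\frac{45M}{1024\pi^7g_*m_\chi}\,g_\chi^4\,I_{\rm fus},\qquad I_{\rm fus}=\int d\nu\;\mathcal S,
\tag{3.7}
$$

$$
d\nu=(y_1y_2)^{3/2}dy_1dy_2\;z^{1/2}dz\;w^{1/2}dc\;t^{-1/2}dt ,
$$

with $y_i>0$, $0<z,t<1$ and $|c|<1$.

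Write $\bar z=1-z$, $\bar t=1-t$ and $\delta^2=\bar z\,(y_1-y_2)^2/(y_1y_2)$. Appendix B gives

$$
\begin{aligned}
S_{TT}&=16\Big[\frac{2-w}{w}+2t\bar t\Big],\\
S_{LT}&=r^2wt\Big[8\bar t+\frac{\bar z}{2}\,\frac{y_2}{y_1}\,S_{TT}\Big],\\
S_{LL}&=r^4wt^2\Big[8c^2z^2+4\delta^2w\bar t+\bar z^2\bar t\,(16-12w\bar t)+16z\bar z\,c^2\bar t\Big].
\end{aligned}
\tag{3.8}
$$

Each term is a product of powers. Whenever the spectra depend on $T$ as a power, Eq. (3.7) therefore factorizes into one-dimensional moments, much as parton luminosities do in Mellin space. We use

$$
H_n=\int_{-1}^1w^n\,dc=\frac{\sqrt\pi\,\Gamma(n+1)}{\Gamma(n+3/2)}
$$

and

$$
\begin{aligned}
K(p)&\equiv\int dz\,dc\,dt\;(zw)^{p+1/2}\,t^{p-1/2}\,S_{TT}\\
&=\frac{16}{p+\frac32}\left[\frac{2H_{p-1/2}-H_{p+1/2}}{p+\frac12}+\frac{2H_{p+1/2}}{(p+\frac32)(p+\frac52)}\right].
\end{aligned}
\tag{3.9}
$$

In particular,

$$
K(0)=\frac{1568\pi}{45},\qquad K(1)=\frac{1688\pi}{525},\qquad K(\tfrac32)=\frac{704}{135}.
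$$

#### Annihilation of SM fermions

The same measure applies to $f\bar f\to\chi\bar\chi$. The squared amplitude is $4\kappa^2X_f^2(2-w+wt)$ per Dirac fermion, and there is no identical-particle factor. Its contribution is (3.7) with $g_\chi^4I_{\rm fus}$ replaced by $\kappa^2I_{\rm ann}$, where

$$
I_{\rm ann}=8\pi N_X\Big(\int y^{3/2}n_F\,dy\Big)^2\simeq507,\qquad N_X=\frac53+9+\frac92 .
\tag{3.10}
$$

The three terms in $N_X$ come from the quarks, the charged lepton and the neutrino. The observed abundance, $m_\chi Y=4.36\times10^{-10}$ GeV, then requires

$$
\kappa^2I_{\rm ann}+g_\chi^4I_{\rm fus}=3.26\times10^{-21}.
\tag{3.11}
$$

#### Transverse fusion at arbitrary coupling

For thermal mediators, the $TT$ part of $I_{\rm fus}$ equals $I_{\rm eq}=K(0)B_{3/2}^2\simeq348$. In general, Eqs. (3.1) and (3.6) give

$$
I_{TT}=I_{\rm eq}\,\Phi(\lambda),\qquad \Phi=\big\langle(1-e^{-\tau_1})(1-e^{-\tau_2})\big\rangle,\qquad \tau_i=\lambda\gamma(y_i)\sqrt{y_1y_2zwt}.
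\tag{3.12}
$$

The average is taken with the probability measure $n_B(y_1)\,n_B(y_2)\,S_{TT}\,d\nu/I_{\rm eq}$.

The function $1-e^{-\tau}$ increases with $\tau$, while $\phi(\tau)=(1-e^{-\tau})/\tau$ decreases. Hence $\Phi$ increases with $\lambda$ and $\Phi/\lambda^2$ decreases. By monotone convergence, $\Phi\to1$ at large $\lambda$, and $\Phi/\lambda^2\to\lambda_c^{-2}$ at small $\lambda$, where

$$
\lambda_c=\sqrt{\frac{K(0)}{K(1)}}\;\frac{B_{3/2}}{\mu^T_{5/2}}\simeq18.0 .
\tag{3.13}
$$

It follows that $\Phi\le\min(1,\lambda^2/\lambda_c^2)$.

For a lower bound, suppose $\gamma(y)\ge\gamma_0y^{-1/2}$. Replacing $\gamma$ by $\gamma_0y^{-1/2}$ can only reduce $\Phi$, so we make this replacement. The product

$$
\phi(\tau_1)\phi(\tau_2)=\int_0^1\!\!\int_0^1e^{-a\tau_1-b\tau_2}\,da\,db
$$

is convex in $(\tau_1,\tau_2)$. Jensen's inequality, applied with the additional weight $\tau_1\tau_2$, gives

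$$
\Phi\ge\langle\tau_1\tau_2\rangle\,\phi(\bar\tau)^2,\qquad \bar\tau=\frac{\langle\tau_1^2\tau_2\rangle}{\langle\tau_1\tau_2\rangle}.
$$

Both averages factorize:

$$
\langle\tau_1\tau_2\rangle=\lambda^2\gamma_0^2\,\frac{K(1)B_2^2}{K(0)B_{3/2}^2},\qquad
\bar\tau=\lambda\gamma_0\,\frac{K(\frac32)B_{5/2}}{K(1)B_2}=0.804\,\lambda\gamma_0 .
$$

Combining the two bounds,

$$
0.259\,\big(1-e^{-0.804\,\gamma_0\lambda}\big)^2\le\Phi(\lambda)\le\min\big(1,\lambda^2/\lambda_c^2\big).
\tag{3.14}
$$

Appendix A gives $\gamma_0=0.10$. The ratio of the two sides is largest at $\lambda=\lambda_c$, where it is 6.6. Since the fusion yield scales as $x^4$, the bounds fix the relic charge from annihilation and transverse fusion within a factor of 1.61 at every $g$. The upper bound becomes exact in both limits.

#### Dilute mediators

For $\lambda\ll\lambda_c$ we have $f_T=\lambda\,n_B\gamma\,m_\chi/T$. Inserting this in (3.7), with any fixed spectrum $f_L$, gives our main formula:

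$$
\boxed{\begin{aligned}
I_{\rm fus}={}&\frac{1688\pi}{525}\,\lambda^2\big(\mu^T_{5/2}\big)^2
+\lambda r^2\Big[\frac{64}{45}\,\mu^L_2\mu^T_2+\frac{352}{135}\,\mu^L_1\mu^T_3\Big]\\
&+\pi r^4\Big[\frac{766}{11025}\big(\mu^L_{3/2}\big)^2+\frac{8}{105}\,\mu^L_{1/2}\,\mu^L_{5/2}\Big].
\end{aligned}}
\tag{3.15}
$$

The first coefficient is $K(1)$. The others are evaluated in Appendix B.

For thermal longitudinal modes with $\xi=1$, this becomes

$$
I_{\rm fus}\simeq1.07\,\lambda^2+3.2\,\lambda r^2+2.77\,r^4\qquad(\Lambda\gg1).
\tag{3.16}
$$

For $\Lambda\ll1$, Eq. (3.4) gives $I_{LL}=40.0\,\xi^5\Lambda^2r^4$. The mediator mass cancels in the combination

$$
\Lambda r^2=\frac{9}{32\pi}\,\xi^{3/2}\,\frac{m_2}{m_\chi}\,\lambda ,
$$

where we used $M_2=\xi^{3/2}M$. With $\xi=0.93$ we find

$$
I_{\rm fus}\simeq\lambda^2\Big[1.07+0.90\,\frac{m_2}{m_\chi}+0.18\,\frac{m_2^2}{m_\chi^2}\Big]\qquad(\Lambda\ll1).
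\tag{3.17}
$$

The longitudinal modes thus contribute at leading order in $r$, even though $\chi$ couples through a conserved current. At the benchmark the bracket is about $1.3\times10^3$, of which transverse fusion supplies only 1.07.

Equation (3.15) also gives the error of assuming kinetic equilibrium. That approximation replaces $f_T$ by a thermal shape with the same number density. It therefore multiplies the $TT$ yield by

$$
\left(\frac{\mu^T_2\,B_{5/2}}{\mu^T_{5/2}\,B_2}\right)^2 .
\tag{3.18}
$$

This factor is at least 1 for any non-increasing $\gamma$. To see this, apply Chebyshev's integral inequality to $y^{1/2}$ and $\gamma$ with weight $y^2n_B$. For our rate the factor is about 3.5. For $\gamma\propto1/y$ it is 2.06, close to the factor of about 2 found numerically in [6] for a rate of roughly that shape.

### 3.3 Viable parameter space

Solving (3.11) in each limit gives the regimes in Table 1. The results are the same for $i=e,\mu,\tau$.

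| Regime | Dominant source | Range of $g$ | Relic condition |
|---|---|---|---|
| I | SM fermions | $g\gg g_1$ | $xg^2=2.5\times10^{-12}$ |
| II | thermal $Z'_T$ | $g_2\ll g\ll g_1$ | $xg=1.75\times10^{-6}$ |
| III | dilute $Z'_T$ | $g_3\ll g\ll g_2$ | $xg^2=2.0\times10^{-14}$ |
| IV | thermal $Z'_L$ | $g_4\ll g\ll g_3$ | $xg=5.9\times10^{-6}\,m_\chi/m_{Z'}$ |
| V | dilute $Z'_L$ | $g\ll g_4$ | $xg^2=3.4\times10^{-15}$ |

*Table 1. Limiting forms of the relic curve for $m_\chi=6$ GeV and $m_2=500$ GeV.*

The boundaries, defined by the intersections of neighbouring limits, are

$$
g_1=1.5\times10^{-6},\qquad g_2=1.2\times10^{-8},
$$

$$
g_3=5.8\times10^{-10}\,\frac{m_{Z'}}{\rm GeV},\qquad g_4=9\times10^{-11}\,\frac{m_{Z'}}{\rm GeV}.
\tag{3.19}
$$

The required $\kappa$ scales as $m_\chi^{1/2}$ in regime III, and as $m_\chi/m_2^{1/2}$ in regime V. The ratio $g_3/g_4$ grows as $(m_2/m_\chi)^{1/2}$. It is only about 6 at the benchmark, so regime IV is not fully developed there. Between IV and V, Eq. (3.15) still holds, but we have computed $f_L$ only in the two limits.

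#### Comparison with earlier results

Regimes I and II provide a check on the normalization. For $B-L$ charges, Eq. (3.11) gives $\kappa=4.0\times10^{-12}$ and $g_\chi=1.75\times10^{-6}$. The numerical fit in Eq. (25) of [3] gives $4\times10^{-12}$ and $1.86\times10^{-6}$.

A contour of constant $xg^2$ set by annihilation, as in [1], applies only in regime I. If it is continued to $g=10^{-7}$, the lower bound in (3.14) shows that DM is overproduced by at least $10^4$. Reference [1] associates $g\sim10^{-9}$ with $x\sim10^5$. At that point the same bound gives an excess of at least about 300. Table 1 instead gives $x\simeq2\times10^4$.

For regime III, Ref. [5] finds $\kappa\simeq2.9\times10^{-12}\sqrt{m_\chi/2.5\ {\rm TeV}}$ in the $B-L$ model. This is $1.4\times10^{-13}$ at 6 GeV. With $B-L$ charges we obtain $\mu^T_{5/2}=0.266$ and $\kappa=2.3\times10^{-14}$. The difference comes mainly from the QCD emission processes, which are absent from that estimate.

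#### Constraints on the dark matter parameter space

Laboratory and supernova limits on the $Z'$ [1, 16] do not depend on $x$ in this branch, because $Z'\to\chi\bar\chi$ is closed. Table 1 gives the DM charge that corresponds to each allowed point.

The predictions for direct detection do change. At zero momentum transfer, the nucleon cross section is $\sigma_n=\mu_n^2\kappa^2/(\pi m_{Z'}^4)$, where $\mu_n$ is the reduced mass. In regime I at the benchmark,

$$
\sigma_n\simeq5\times10^{-44}\ {\rm cm}^2\left(\frac{10\ {\rm MeV}}{m_{Z'}}\right)^4 .
$$

It is smaller by a factor $6.5\times10^{-5}$ in regime III, and by $1.8\times10^{-6}$ in regime V.

#### Range of validity

Equations (3.7)–(3.15) follow from the kinetic equations under the assumptions of Section 2.2. The following are estimates of how well those assumptions hold.

- **Mediator mass.** We need $m_{Z'}$ to be well below the thermal photon mass, $0.33\,T$, during fusion. Resonant photon conversion then occurs only after fusion has ended. At the benchmark this means $m_{Z'}\lesssim0.3$ GeV.
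- **Back-reaction.** DM annihilation and mediator scattering on DM are controlled by $n_\chi g_\chi^4/(16\pi m_\chi^2\mathcal H)\sim10^7g_\chi^4$ at $T\sim m_\chi$. This is below $10^{-3}$ along the relic curve for $g\ge10^{-11}$. In the same range, fusion removes at most about one per cent of the mediators.
- **Mediator decay.** The neutrino channel alone limits the lifetime to $0.18\ {\rm s}\,(10^{-11}/g)^2\,(0.3\ {\rm GeV}/m_{Z'})$. Requiring decay before nucleosynthesis leaves room for regime IV at $m_{Z'}\gtrsim30$ MeV, and for regime V at $m_{Z'}\gtrsim0.2$ GeV. The entropy released near $g_4$ dilutes $Y$ by roughly ten per cent, which changes $x$ by a few per cent.
- **Emission rate.** We neglect running couplings, electroweak processes at higher temperatures, and higher-order QCD corrections [15]. The yield increases monotonically with the rate, so an error of a factor $q$ in the rate changes $\kappa$ in regime III by at most $\sqrt q$. Taking $q=1.5$ suggests an uncertainty of about 20%. The dominant terms in regimes IV and V do not involve this rate.

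## 4 Conclusion

We have derived the freeze-in abundance of vector-like DM coupled to a light $U(1)_{B-3L_i}$ boson, resolving the momentum and polarization of the mediator. Integrating over temperature first reduces the fusion yield to a few spectral moments with exact coefficients. For transverse modes it also gives bounds at every coupling.

The single relic condition of [1] is replaced by five regimes. The required $xg^2$ drops by about two orders of magnitude when transverse mediators take over. It drops by a further factor of about six at the benchmark when longitudinal mediators take over. The last two regimes make the DM abundance depend on the symmetry-breaking scalar, although the DM has no direct coupling to it. The fusion formulas use only the vector coupling of $\chi$, so they also apply to other light $U(1)$ mediators once their spectra are known.

## Appendix A. $Z'$ production from the SM bath

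**Screening.** The $Z'$ mixes with the photon in the plasma [3, 12]. Its transverse self-energy is

$$
\Pi_{Z'Z'}-\frac{\Pi_{Z'\gamma}^2}{\Pi_{\gamma\gamma}-m_{Z'}^2}.
$$

Take $m_{Z'}^2\ll{\rm Re}\,\Pi_{\gamma\gamma}$ and work to first order in the imaginary parts. The absorptive part is then that of a current with charges

$$
\tilde X=X-Q\,\frac{{\rm Tr}\,XQ}{{\rm Tr}\,Q^2}=X-\frac Q2 ,
$$

since ${\rm Tr}\,XQ=10/3$ and ${\rm Tr}\,Q^2=20/3$. Up-type quarks decouple, as [3] found for $B-L$. The sums $\sum N_c\tilde X^2$ are $9/4$ for the quarks and $27/4$ for the charged leptons.

**Rate.** We take the leading-order photon emission rate from Eqs. (1.3) and (1.7)–(1.10) of [11]. Dividing by two polarizations and replacing $eQ$ by $g\tilde X$ gives

$$
n_B\gamma=\frac{n_F}{4\pi y}\sum_{a=q,\ell}W_a\Big[\ln\frac{T}{m_{\infty,a}}+\tfrac12\ln2y+C_{22}+d_a\,(C_{\rm b}+C_{\rm a})\Big].
\tag{A.1}
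$$

Here $m_{\infty,a}$ is the asymptotic thermal mass of the emitter, $m_{D,a}$ is the Debye mass of the interaction through which it scatters, and

$$
W_a=\Big(\sum N_c\tilde X^2\Big)\frac{m_{\infty,a}^2}{T^2},\qquad d_a=\frac{m_{D,a}}{\sqrt3\,m_{\infty,a}} .
$$

The fits of [11], made for $0.2\le y\le50$, are

$$
C_{22}=\frac{0.041}{y}-0.3615+1.01\,e^{-1.35y},
$$

$$
C_{\rm b}=\frac{0.548\,\ln(12.28+1/y)}{y^{3/2}},\qquad C_{\rm a}=\frac{0.133\,y}{\sqrt{1+y/16.27}} .
$$

We use $\alpha_s=0.12$ and $\alpha=1/130$, which give the following inputs.

| | $m_\infty^2/T^2$ | $m_D^2/T^2$ | $W$ | $\ln(T/m_\infty)$ | $d$ |
|---|---|---|---|---|---|
| quarks | $g_s^2/3$ | $11g_s^2/6$ | 1.131 | 0.344 | 1.354 |
| leptons | $e^2/4$ | $20e^2/9$ | 0.163 | 1.861 | 1.721 |

The emitted $Z'$ has negligible thermal mass. Collinear emission from leptons therefore obeys the same integral equation as emission from quarks. The value of $d_\ell$ lies outside the fitted range, so this term is an extrapolation. It supplies about 10% of $\mu^T_{5/2}$.

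**Moments.** The table lists $\int y^{j-1}n_F\,F(y)\,dy$ for each term $F$ in (A.1).

| $F$ | $j=2$ | $j=5/2$ | $j=3$ |
|---|---|---|---|
| $1$ | 0.822 | 1.153 | 1.803 |
| $\frac12\ln2y$ | 0.510 | 0.857 | 1.517 |
| $C_{22}$ | −0.143 | −0.274 | −0.500 |
| $C_{\rm b}$ | 1.911 | 1.030 | 0.969 |
| $C_{\rm a}$ | 0.220 | 0.372 | 0.678 |

The first three rows follow from

$$
\int y^{j-1}e^{-ay}n_F\,dy=\Gamma(j)\sum_{n\ge1}\frac{(-1)^{n-1}}{(n+a)^j}
$$

and its derivative with respect to $j$. The fourth follows by expanding in $1/12.28$, and the fifth by expanding the square root about the mean of $y$. Combining the rows as in (A.1) gives (3.2).

The region $y<0.2$, below the fitted range, supplies less than a tenth of $\mu^T_{5/2}$. It supplies about a third of $\mu^T_2$, which enters only the mixed term of (3.15) and the ratio (3.18).

Finally, $\sqrt y\,\gamma$ takes the values $0.24,\ 0.14,\ 0.111,\ 0.106,\ 0.104,\ 0.103$ at $y=0.5,\ 1,\ 2,\ 4,\ 10,\ 50$, and it grows at smaller $y$. We therefore use $\gamma_0=0.10$ in (3.14). The range $y>50$ has exponentially small weight.

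## Appendix B. Annihilations for freeze-in

**Polarization.** Let $U$ be the four-velocity of the plasma. The longitudinal polarization vector in the plasma frame is

$$
\epsilon_L=\frac{E\,k-m_{Z'}^2U}{m_{Z'}|\mathbf k|}.
$$

The term along $k$ drops out by the Ward identity. To leading order in $r$, we may therefore set $\epsilon_L\to-(m_{Z'}/E)\,U$ and treat $k_1$ and $k_2$ as lightlike.

This vector differs from the longitudinal vector of the centre-of-mass frame, for which cross sections are usually quoted [14]. The difference contributes at the same order in $r$. Ignoring it would roughly halve the last coefficient in (3.16).

**Kinematics.** Decompose the DM momentum $p$ and the plasma velocity as

$$
p=bk_1+ak_2+p_\perp,\qquad U=\frac{2E_2}{s}\,k_1+\frac{2E_1}{s}\,k_2+\rho\,e .
$$

Here $e$ is a unit vector transverse to $k_1$ and $k_2$, and

$$
a+b=1,\qquad b-a=c,\qquad 4ab=w,\qquad \rho^2=\bar z/z .
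$$

The quantity $P=2p\cdot e/\sqrt s$ has azimuthal averages $\overline{P^2}=w\bar t/2$ and $\overline{P^4}=3w^2\bar t^2/8$. Odd powers average to zero.

The amplitude, without the factor $g_\chi^2$, is

$$
\mathcal M(\epsilon_1,\epsilon_2)=-\frac1s\,\bar u\left[\frac{(2p\cdot\epsilon_1-\not\epsilon_1\not k_1)\not\epsilon_2}{a}+\frac{(2p\cdot\epsilon_2-\not\epsilon_2\not k_2)\not\epsilon_1}{b}\right]v .
\tag{B.1}
$$

Define $J_1=\bar u\not k_1v=-\bar u\not k_2v$ and $J_e=\bar u\not e\,v$. Their spin sums are

$$
\sum|J_1|^2=\frac{s^2w}{2},\qquad \sum|J_e|^2=2s(1-P^2),\qquad \sum{\rm Re}\,J_1J_e^*=s^{3/2}cP .
\tag{B.2}
$$

**Two transverse bosons.** $S_{TT}$ is the standard Breit–Wheeler result [14], written in the variables $w$ and $t$.

**One longitudinal boson.** Let $e'$ be a transverse polarization of the second boson. The Dirac equation reduces (B.1) to

$$
\mathcal M(k_2,e')=\frac{8\,p\cdot e'}{sw}\,J_1,
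$$

so that $\sum|\mathcal M(k_2,e')|^2=8s\bar t$ after summing over spins and $e'$. The full amplitude is

$$
-\frac{m_{Z'}}{E_1}\Big[\frac{2E_1}{s}\,\mathcal M(k_2,e')+\rho\,\mathcal M(e,e')\Big].
$$

After the sum over $e'$, the interference term is odd in $e$ and averages to zero. The square of $\mathcal M(e,e')$ averages to $S_{TT}/2$. Using $4m_{Z'}^2/s=r^2wt$ and $s\rho^2/(4E_1^2)=\bar z\,y_2/y_1$ gives $S_{LT}$ in (3.8).

**Two longitudinal bosons.** The identity $\not U\not k_i\not U=2E_i\not U-\not k_i$ gives

$$
\mathcal M(U,U)=-\frac{4}{sw}\,\bar u\big[\rho\sqrt s\,P\not U+c\not k_1\big]v .
$$

Multiplying by $m_{Z'}^2/(E_1E_2)=r^2wtz$, we find

$$
\mathcal M_{LL}=-\frac{4r^2t}{s}\Big[(cz+\delta P)\,J_1+\bar z\sqrt s\,P\,J_e\Big],\qquad \delta=\frac{2z\rho\,(E_2-E_1)}{\sqrt s}.
$$

With (B.2),

$$
\sum|\mathcal M_{LL}|^2=16r^4t^2\Big[\frac w2(cz+\delta P)^2+2\bar z^2P^2(1-P^2)+2\bar z\,cP^2(cz+\delta P)\Big].
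$$

The azimuthal average of this expression is $S_{LL}$ in (3.8).

**Coefficients in (3.15).** In the mixed term, $f_T$ supplies one factor of $\sqrt{y_1y_2zwt}$. Including the factor 2 in $\mathcal S$, the two parts of $S_{LT}$ give

$$
2\cdot\frac12\cdot H_2\cdot\frac86=\frac{64}{45},\qquad 2\cdot\frac16\cdot\frac12\cdot3K(\tfrac32)=\frac{352}{135}.
$$

They multiply $\mu^L_2\mu^T_2$ and $\mu^L_1\mu^T_3$, respectively.

In the $LL$ term, the weight on the bracket in (3.8) is $z^{1/2}w^{3/2}t^{3/2}$. Using $H_{3/2}=3\pi/8$ and $H_{5/2}=5\pi/16$, its four terms give

$$
\frac{2\pi}{35}\,(\mu^L_{3/2})^2,\qquad
\frac{8\pi}{105}\Big[\mu^L_{1/2}\mu^L_{5/2}-(\mu^L_{3/2})^2\Big],\qquad
\frac{832\pi}{11025}\,(\mu^L_{3/2})^2,\qquad
\frac{16\pi}{1225}\,(\mu^L_{3/2})^2 .
$$

Their sum is the second line of (3.15).
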